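# The Massive-Gluon Pomeron to All Leading Logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum the leading logarithms of energy in the Low-Nussinov Pomeron for a general class of infrared-finite gluon propagators with positive spectral function. We prove that at every $t\le0$ the leading singularity is a fixed branch point at $j=1+4\bar\alpha\ln2$, with no pole to its right. We obtain the asymptotic total and elastic cross-sections, including their coefficients. They factorize, and the diffraction peak tends to a fixed shape. For a single gluon mass $m$ we also show that, below the two-gluon threshold, at most one Regge pole lies to the right of the cut. It is absent for $t\le m^2$ and present for $t\ge10m^2/3$.

## 1 Introduction

The simplest exchange with vacuum quantum numbers in QCD is a pair of gluons. Low and Nussinov [1] identified it with the Pomeron, and Landshoff and Nachtmann [2] gave the gluons a finite range. Preparata and Ratcliffe [3] used a propagator and wave-functions fixed by the meson spectrum to compute the total and elastic $\pi\pi$ cross-sections. They suggested that the Pomeron is a cut, possibly a fixed one, and they invoked factorization to compare with proton data. Their amplitude is of lowest order, however, and they did not calculate its energy dependence.

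That dependence first arises from the terms $(\bar\alpha Y)^n$, where $Y=\ln s$ and $\bar\alpha=\alpha_sN_c/\pi$. The BFKL equation which sums them was originally derived for gluons made massive by the Higgs mechanism [4]. Kuraev, Lipatov and Fadin [5] found a fixed square-root branch point, now placed at $j=1+\omega_0$ with $\omega_0=4\bar\alpha\ln2$, and moving poles near the $t$-channel threshold. Braun [6] extended the equation to an arbitrary propagator by requiring that the gluon still reggeize.

The branch point is produced by large transverse momenta. It controls the cross-section only if the infrared region produces no pole further to the right. The most complete study of this question is by Levin, Lipatov and Siddikov [7]. For a single mass and $t=0$ they excluded such a pole by means of a positive comparison function, checking the required inequality numerically. They also found that the mean impact parameter does not grow with energy. The same intercept was reported for other particular infrared models [8].

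In this letter we settle the question analytically, for all propagators in the class (2) below and all $t\le0$. There is no such pole, and the amplitude for hadrons $A$ and $B$ obeys

$$
\frac{\mathrm{Im}\,\mathcal A_{AB}(s,t)}{s}=\frac{s^{\omega_0}}{\sqrt{4\pi\,[14\zeta(3)\,\bar\alpha Y]^3}}\,\big[\beta_A(t)\beta_B(t)+o(1)\big],\qquad Y\to\infty, \tag{1}
$$

with couplings $\beta$ given by eq. (20). The use of a comparison function is taken from [7], and the power $Y^{-3/2}$ is the one suggested by the branch point of [5]. The new ingredients are an inequality for pairs of gluon masses, a geometric bound on the non-forward kernel, and a positive remainder which makes the threshold analysis possible.

We work at fixed coupling and with a single ladder. We therefore do not derive the $\log^2s$ growth anticipated in [3]. The sign-changing potential used there also lies outside our class.

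Section 2 treats the total cross-section and section 3 elastic scattering. In section 4 we continue to positive $t$ and count the poles.

## 2 The Hadron-Hadron Total Cross-Section at Leading Logarithms

All momenta are transverse. We write $dk=d^2k/\pi$, denote convolution with this measure by $*$, and put $\langle u,v\rangle=\int dk\,uv$, without complex conjugation. The $L^2$ norm is $\|u\|$. A reference mass is set to one, and $w=k^2+1$. The letter $C$ denotes positive constants, which may depend on the propagator and on $t$.

We take the propagator to be

$$
D(k)=\int d\rho(M)\,D_M(k),\qquad D_M=\frac1{k^2+M^2},\qquad\int d\rho\,(M^2+M^{-2})<\infty, \tag{2}
$$

where $\rho$ is any probability measure. Let $\eta=1/D$ and $\eta_0=\eta(0)$. Jensen's inequality in $M^{-2}$ and in $M^2$ gives $k^2+\eta_0\le\eta\le k^2+\int M^2d\rho$.

At $t=-q^2$ the two gluons carry momenta $q/2\pm k$. Subscripts 1 and 2 refer to these momenta, and primes to $k\to k'$. The symmetrized ladder operator is

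$$
H_tu=\int dk'K_t(k,k')u(k')-\tfrac12(T_1+T_2)u,\qquad T=\frac{D*D}{2D},
$$

$$
K_t=\frac{(\eta_1\eta_2'+\eta_2\eta_1')D(k-k')-Z}{2\sqrt{\eta_1\eta_2\eta_1'\eta_2'}},\qquad Z=\eta(q)+(c-1)\eta_0. \tag{3}
$$

For a single mass and $c=1+1/N_c^2$ this is the kernel of the Higgs theory [4,7]. For $c=1$ it is Braun's kernel [6]. We allow any $0\le c<3/2$. We shall see that $H_t$ is bounded above on bounded functions of compact support, and we use its Friedrichs extension.

The amplitude is

$$
F(Y,t)\equiv\frac{\mathrm{Im}\,\mathcal A_{AB}}{s}=\langle a_A,e^{\tau H_t}a_B\rangle,\qquad a_A=\frac{\Phi_A}{\sqrt{\eta_1\eta_2}},\qquad\tau=\bar\alpha Y, \tag{4}
$$

and $\sigma^{\rm tot}_{AB}=F(Y,0)$. The impact factors $\Phi$ are real and bounded, and absorb the normalization. The Gaussian wave-functions of [3] give $\Phi\propto e^{-q^2/16\kappa^2}-e^{-k^2/4\kappa^2}$. With this choice $F(0,t)$ is the two-gluon integral of that paper, with $D$ in place of its potential.

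**A bound for one mass.** Put $\chi_0=4\ln2$, take $M=1$ and let $\epsilon=1/w$. Our comparison function is

$$
\varphi=\frac1{\max(|k|,1)}=\frac1{|k|}-\Big(\frac1{|k|}-1\Big)_+ .
$$

A Feynman parameter gives

$$
D_1*\frac1{|k|}=2\int_0^{\pi/2}\frac{d\theta}{\sqrt{1+k^2\sin^2\theta}}=2\sqrt\epsilon\,\mathbf K(\sqrt{1-\epsilon})\le\pi ,
$$

where $\mathbf K$ is the complete elliptic integral as a function of its modulus. The subtracted function has integral 1, mean zero and second moment $1/6$. Jensen's inequality then yields

$$
D_1*\varphi\le2\sqrt\epsilon\,\mathbf K(\sqrt{1-\epsilon})-\frac1{k^2+7/6}. \tag{5}
$$

For $|k|\le1$ the right side is at most $\pi-6/13<\chi_0-1/12$.

For $|k|\ge1$ we use the known bound $\mathbf K(\sqrt{1-\epsilon})\le(1+\epsilon/4)\ln(4/\sqrt\epsilon)$ [9]. Since $\sqrt{1-\epsilon}\,(1+\epsilon/4)\le1-\epsilon/4$ and $\epsilon\ln(1/\epsilon)\le(2/e)\sqrt\epsilon$, the first term of (5), divided by $\varphi$, is at most

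$$
\Big(1-\frac\epsilon4\Big)\ln\frac{16}\epsilon\le\chi_0+(1-\epsilon)\ln\frac1\epsilon+\frac3{2e}\sqrt\epsilon .
$$

The function $|k|\sqrt w/(k^2+7/6)$ is increasing, so the second term subtracts at least $(6\sqrt2/13)\sqrt\epsilon$. Moreover $6\sqrt2/13-3/(2e)>1/12$. Thus, for all $k$,

$$
\frac{D_1*\varphi}\varphi\le\chi_0+(1-\epsilon)\ln\frac1\epsilon-\frac{\sqrt\epsilon}{12}.
$$

We now use $2|uu'|\le|u|^2\varphi'/\varphi+|u'|^2\varphi/\varphi'$ and restore $M$ by scaling:

$$
\langle|u|,D_M*|u|\rangle\le\int dk\,(\chi_0+L_M-W_M)|u|^2, \tag{6}
$$

$$
L_M=k^2D_M\ln\Big(1+\frac{k^2}{M^2}\Big),\qquad W_M=\frac{M\sqrt{D_M}}{12}.
$$

**A bound for two masses.** The function $T$ is not linear in $\rho$, so we need a further step before averaging (6). Let $\Sigma=k^2+m^2+M^2$, and let $X$ be the larger root of $X^2-\Sigma X+m^2M^2$. The one-loop integral is

$$
D_m*D_M=\frac1{\sqrt{\Sigma^2-4m^2M^2}}\,\ln\frac{X^2}{m^2M^2}.
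$$

The quadratic is non-positive at $k^2+m^2$ and at $k^2+M^2$, so $X^2\ge\Pi\equiv(k^2+m^2)(k^2+M^2)$. Also $\Pi\ge k^2\Sigma$. Therefore

$$
D_m*D_M\ge\frac{k^2}\Pi\ln\frac\Pi{m^2M^2}=D_ML_m+D_mL_M. \tag{7}
$$

Integrating with $d\rho(m)\,d\rho(M)$ gives $T\ge\int d\rho\,L_M$. The average of (6) is then the Hardy-type inequality

$$
\langle|u|,D*|u|\rangle\le\int dk\,(\chi_0+T-W)|u|^2,\qquad W=\int d\rho\,W_M\ge\frac1{C\sqrt w}. \tag{8}
$$

**The remaining problem.** Define $\|u\|_\pm=\|w^{\pm1/4}u\|$ and $G^\circ=\chi_0+T-D*$. We shall find the large-$\tau$ behaviour of $e^{-\tau G}$ for any operator $G=G^\circ+U$, with $U$ real and symmetric, such that

$$
\|Uu\|_+\le C\|u\|_-,\qquad E[u]\equiv\langle\bar u,Gu\rangle\ge C^{-1}\|u\|_-^2. \tag{9}
$$

The forward operator $G=\chi_0-H_0$ qualifies by (8), because its $U$ has the positive rank-one kernel $\frac12c\eta_0D(k)D(k')$. Note that $\|a_A\|_+<\infty$.

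**Large momenta.** Let $e_z=w^{-\gamma}$, with $\gamma=\frac12+z$ and $|z|\le\frac1{10}$. Put $f=\eta e_z$ and $p'=k-p$. Symmetrizing in $p$ and $p'$,

$$
\frac{D*e_z}{e_z}-T=\int_{|p|<|p'|}dp\,\frac{\eta(k)}{\eta(p)\eta(p')}\left[\frac{f(p)+f(p')}{f(k)}-1\right]. \tag{10}
$$

If $\eta(p)$ is replaced by $p^2$ and $f(p)$ by $|p|^{2-2\gamma}$ at all three arguments, this becomes the massless eigenvalue $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$ [4]. For $|k|\ge4$ we have $|p'|\ge|k|/2$, and the replacement makes three errors.

- The region $|p|<1$ contributes $O(w^{\mathrm{Re}\gamma-1}+w^{-1/2})$ to both integrals. Indeed $f(p')/f(k)-1=O(w^{-1/2})$ there, and it is $O(|p|/|k|)$ in the massless case.
- For $|p|>1$ the functions at $k$ and $p'$ change by relative amounts $O(1/w)$. The separate terms have absolute integrals $O(\ln w)$, so this costs $O(w^{-1}\ln w)$.
- For $|p|>1$ the functions at $p$ change by relative amounts $O(1/p^2)$. This costs at most $C\int_{1<|p|<|k|}dp\,p^{-4}\big(|p/k|^{2-2\mathrm{Re}\gamma}+|p/k|\big)+O(1/w)$.

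Hence (10) equals $\chi(\gamma)+O(w^{\mathrm{Re}\gamma-1}+w^{-1/2})$.

The same three estimates apply to $T-\int_{|p|<|k|}dp\,D(p)$, whose massless value is a finite constant. Since $D=1/w+O(w^{-2})$, they give

$$
T=\ln w+\text{const}+O(w^{-1/2}). \tag{11}
$$

Write $\Delta(z)=\chi(\frac12+z)-\chi_0=\chi_2z^2+O(z^4)$, where $\chi_2=14\zeta(3)$. We have shown that, as integral operators,

$$
Ge_z=-\Delta(z)e_z+r_z,\qquad\|r_z\|_+\le C,\qquad|G^\circ e_0|\le Cw^{-1/2}e_0, \tag{12}
$$

with $r_z$ analytic in $z$. By (8) and (11), $E[u]\le C\int dk\,(1+\ln w)|u|^2$. So for $\mathrm{Re}\,z>0$ the function $e_z$ is a limit of its truncations in the form norm, and by (12) it lies in the domain of $G$.

**Only slow modes matter.** Use $\xi=\ln w$ and the azimuth $\theta$ as coordinates, and put $v=\sqrt w\,u$. Then

$$
\|u\|^2=\int\frac{d\xi\,d\theta}{2\pi}|v|^2,\qquad\hat u(z)\equiv\langle e_z,u\rangle=\int\frac{d\xi\,d\theta}{2\pi}\,e^{-z\xi}v .
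$$

Expanding the square gives the identity

$$
\langle\bar u,G^\circ u\rangle=\frac12\int dk\,dk'\,D(k-k')\,e_0e_0'\,|v-v'|^2+\int dk\,\frac{G^\circ e_0}{e_0}|u|^2 .
$$

By (9) and (12), the double integral is at most $CE[u]$. Since $D(k-k')\ge C^{-1}/(w+w')$, its kernel in the new coordinates is at least $C^{-1}/\cosh\frac12(\xi-\xi')$.

Keep only this smaller kernel, and extend $v$ by zero to $\xi<0$. The extension adds at most $C\|u\|_-^2$, and the resulting form is translation invariant. Its Fourier multiplier is proportional to $1-1/\cosh\pi\nu$ on azimuthally symmetric functions, and to 1 on the other harmonics. Plancherel's theorem now gives, for each $\delta>0$,

$$
\left|\langle u_1,u_2\rangle-\int_{-\delta}^\delta\frac{d\nu}{2\pi}\,\hat u_1(i\nu)\hat u_2(-i\nu)\right|\le C_\delta\sqrt{E[u_1]E[u_2]}. \tag{13}
$$

**The threshold.** Let $\|a\|_+<\infty$, $|\arg\lambda|\le3\pi/4$ and $u_\lambda=(G+\lambda)^{-1}a$. From $E[u_\lambda]+\lambda\|u_\lambda\|^2=\langle\bar u_\lambda,a\rangle$ and (9) we obtain

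$$
\|u_\lambda\|_-^2\le CE[u_\lambda]\le C\|a\|_+^2. \tag{14}
$$

By the spectral theorem, $\langle b,u_\lambda\rangle$ therefore converges as $\lambda\to0$ whenever $\|b\|_+<\infty$. The limit defines $G^{-1}a$, with $\|G^{-1}a\|_-\le C\|a\|_+$.

Pairing the equation for $u_\lambda$ with $e_z$, for $\mathrm{Re}\,z>0$, gives

$$
[\lambda-\Delta(z)]\,\hat u_\lambda(z)=N_\lambda(z)\equiv\hat a(z)-\langle r_z,u_\lambda\rangle. \tag{15}
$$

The functions $N_\lambda$ are analytic in the whole disc $|z|<\frac1{10}$. They are bounded there by $C\|a\|_+$ and converge locally uniformly to a function $N_0$.

For small $\lambda$, let $z_\lambda\sim\sqrt{\lambda/\chi_2}$ be the root of $\Delta(z)=\lambda$ with positive real part. Since $\hat u_\lambda$ is regular there, $N_\lambda(z_\lambda)=0$, as in the Wiener-Hopf method. Also $\Delta(z)-\lambda=(z^2-z_\lambda^2)[\chi_2+O(|z|^2+|\lambda|)]$. Cancelling the common zero, we find for small fixed $\delta$

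$$
\hat u_\lambda(z)=\frac{n_\lambda(z)}{\chi_2(z+z_\lambda)},\qquad|z|\le\delta,\quad\mathrm{Re}\,z\ge0. \tag{16}
$$

Here $|n_\lambda|\le C\|a\|_+$, and $n_\lambda(z)\to\beta(a)\equiv-N_0'(0)$ as $\lambda,z\to0$.

Insert (16) in (13), rescale $\nu$ by $|z_\lambda|$ and use dominated convergence. The remainder is bounded by (14), so

$$
\langle b,(G+\lambda)^{-2}a\rangle=\frac{\beta(a)\beta(b)+o(1)}{2\chi_2^{3/2}\sqrt\lambda}. \tag{17}
$$

Now write

$$
\tau e^{-\tau G}=\int\frac{d\lambda}{2\pi i}\,e^{\lambda\tau}(G+\lambda)^{-2},
$$

along the rays $\arg\lambda=\pm3\pi/4$ joined by an arc of radius $1/\tau$. The left side of (17) is $O(|\lambda|^{-1/2})$ on the whole contour, and the inverse transform of $\lambda^{-1/2}$ is $(\pi\tau)^{-1/2}$. We conclude that

$$
\langle b,e^{-\tau G}a\rangle=\frac{\beta(a)\beta(b)+o(1)}{\sqrt{4\pi(\chi_2\tau)^3}}. \tag{18}
$$

The functional $\beta$ is not zero. For $a=r_{z_\lambda}$ with $\lambda>0$, the solution is $u_\lambda=e_{z_\lambda}$, whose transform is $1/(z+z_\lambda)$. Letting $\lambda\to0$ in (16) gives $\beta(r_0)=\chi_2$. Thus the spectrum of $G$ begins exactly at zero, and by (9) zero is not an eigenvalue.

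**The cross-section.** Taking $G=\chi_0-H_0$, we arrive at

$$
\sigma_{AB}^{\rm tot}=\frac{s^{\omega_0}}{\sqrt{4\pi(\chi_2\bar\alpha Y)^3}}\,\big[\beta_A(0)\beta_B(0)+o(1)\big]. \tag{19}
$$

Differentiating (15) identifies the couplings:

$$
\beta_A=\langle h,a_A\rangle,\qquad h=\frac{\ln w}{\sqrt w}+G^{-1}\,\partial_zr_z\big|_{z=0}. \tag{20}
$$

By (12), $h$ solves the integral equation $Gh=0$.

These couplings do not vanish for physical impact factors. The kernel $K_0$ is strictly positive, as we show after eq. (22). Hence $E[|u|]\le E[u]$, and $e^{-\tau G}$ preserves positivity by the Beurling-Deny criterion. Eq. (18) then forces $h$ to have one sign, and $(\chi_0+T)h=K_0h$ shows that it has no zeros. So $\beta_A(0)\beta_B(0)>0$ whenever $\Phi_A$ and $\Phi_B$ are non-negative and non-zero, as they are in [3].

This also decides the status of factorization. At any finite energy, the Cauchy-Schwarz inequality applied to (4) gives $\sigma_{\pi p}^2\le\sigma_{\pi\pi}\sigma_{pp}$, with equality only if the two impact factors are proportional. Eq. (19) shows that the ratio of the two sides tends to one, whatever the wave-functions.

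Positivity of $\rho$ cannot simply be dropped. Take $c=1$, and let $D_{(n)}$ be the $n$-fold convolution of $D$ at $k=0$. Then

$$
\frac{\langle D,H_0D\rangle}{\langle D,D\rangle}=\frac{D_{(1)}D_{(3)}-D_{(2)}^2}{2D_{(1)}D_{(2)}} .
$$

This expression is homogeneous of degree one in $D$. For $D=w^{-2}$ it is strictly positive, by Cauchy-Schwarz in coordinate space. Hence for $D=w^{-1}+\Lambda w^{-2}$ the intercept exceeds $1+\omega_0$ once $\Lambda$ is large. Multiple poles, such as those in the potential of [3], can therefore change the answer.

## 3 The Elastic Scattering Cross-Section

At $q\neq0$ the kernel need not be positive, so the forward bound does not carry over directly. We show instead that its modulus never exceeds $D(k-k')$.

The reciprocal of a function of the form (2) is a Bernstein function of $k^2$. By Schoenberg's theorem there is then a map $\iota$ from the plane into a Hilbert space with $|\iota(k)-\iota(k')|^2=\eta(k-k')-\eta_0$ [10]. Add two further dimensions and consider the points

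$$
P=\big(\iota(k),\tfrac12\sqrt{\eta_0},0\big),\qquad P'=\big(\iota(k'),-\tfrac12\sqrt{\eta_0},0\big),
$$

$$
X_1=\big(\iota(-\tfrac q2),0,\tfrac12\sqrt{3\eta_0}\big),\qquad X_2=\big(\iota(\tfrac q2),0,\pm\tfrac12\sqrt{3\eta_0}\big).
$$

They satisfy $|PX_i|^2=\eta_i$, $|P'X_i|^2=\eta_i'$ and $|PP'|^2=\eta(k-k')$. The distance $|X_1X_2|^2$ is $\eta(q)-\eta_0$ for the upper sign and $\eta(q)+2\eta_0$ for the lower.

Ptolemy's inequality says that $x=\sqrt{\eta_1\eta_2'}$, $y=\sqrt{\eta_2\eta_1'}$ and $|PP'||X_1X_2|$ obey the triangle inequalities. Using each sign once,

$$
(x-y)^2D(k-k')\le\eta(q)-\eta_0\le Z\le\eta(q)+2\eta_0\le(x+y)^2D(k-k'). \tag{21}
$$

Since $K_t=[(x^2+y^2)D(k-k')-Z]/2xy$, this gives

$$
|K_t|\le D(k-k'),\qquad0\le D(k-k')-K_t\le\frac Z{2xy}\le\frac C{ww'}. \tag{22}
$$

At $q=0$ we have $x=y$, and (21) gives $2x^2D(k-k')\ge\frac32\eta_0>Z$. This is the positivity of $K_0$ used above.

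Apply (8) twice, with the origin moved to $\pm q/2$, and average. By the first bound in (22),

$$
H_t\le\chi_0-\tfrac12(W_1+W_2)\qquad\text{for all }t\le0. \tag{23}
$$

So no pole lies to the right of $j=1+\omega_0$ anywhere in the physical region.

Next, $\chi_0-H_t=G^\circ+U_t$ with

$$
U_t=\big[\tfrac12(T_1+T_2)-T\big]+\big[D(k-k')-K_t\big]. \tag{24}
$$

The first bracket multiplies by a function that is $O(w^{-1/2})$, by (11). The second is an integral kernel which, by (22), remains square integrable after multiplication by $(ww')^{1/4}$. Both conditions (9) thus hold, and (18) proves eq. (1). The couplings $\beta_A(t)$ are given by (20) with $G=\chi_0-H_t$.

The real part of the amplitude is subleading in this approximation, so $d\sigma/dt=F^2/16\pi$. For non-negative forward impact factors we obtain

$$
\frac{d\sigma/dt}{(d\sigma/dt)_{t=0}}\longrightarrow\left[\frac{\beta_A(t)\beta_B(t)}{\beta_A(0)\beta_B(0)}\right]^2. \tag{25}
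$$

The whole distribution tends to a fixed shape, although the theory contains a mass scale.

For identical hadrons $F=\|e^{\tau H_t/2}a_A\|^2$, which is strictly positive at every energy and every $t\le0$ unless the impact factor vanishes identically. A single ladder therefore cannot produce a dip through a sign change of the amplitude. In [3] a sign change is possible only because the potential itself changes sign, at $Q^2=3m_g^2$.

## 4 The Pomeron at Positive $t$

We now take a single mass $m=1$, so that $Z=c-t$. Write $q=Qn$, with $n$ a fixed unit vector and $t=-Q^2$, and let $Q$ be complex. Then $\eta_{1,2}=w+Q^2/4\pm Q\,k\cdot n$. In a complex neighbourhood of any real $t<4$ we have $\mathrm{Re}\,\eta_i\ge w/C$.

**Continuation in $t$.** With $R=\sqrt{\eta_1/\eta_2}$,

$$
D(k-k')-K_t=\frac Z{2\sqrt{\eta_1\eta_2\eta_1'\eta_2'}}-D(k-k')\frac{(R-R')^2}{2RR'} .
$$

Each $\eta_i/w$ is an affine function of the point $(1/w,k/w)$, so $R$ is a Lipschitz function of that point. The squared distance between two such points is $(k-k')^2/ww'$. The kernel is therefore again $O(1/ww')$.

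As a function of the squared momentum,

$$
T(p^2)=\frac12\int_0^1d\alpha\,\frac{p^2+1}{1+yp^2}=\frac12\int_0^1d\alpha\left[\frac1y-\frac{1/y-1}{1+yp^2}\right],\qquad y=\alpha(1-\alpha). \tag{26}
$$

For $\mathrm{Re}\,p^2\ge-1$ this gives $|T'|\le C/(2+\mathrm{Re}\,p^2)$, and so $T_i-T=O(w^{-1/2})$. Hence $U_t$ satisfies the first bound in (9). It is even in $Q$, and thus analytic in $t$.

**Counting the poles.** For $0<t<4$ we have $\eta_2=\bar\eta_1$. With $g=1/|\eta_1|$ and $\vartheta=\arg\eta_1$,

$$
K_t=D(k-k')\cos(\vartheta-\vartheta')+\tfrac12(t-c)\,gg',
$$

so $H_t$ is again real and symmetric.

We claim that $\mathrm{Re}\,T_1\ge L_1$, where $L_1$ is the function in (6) with $M=1$. The second form in (26) shows that $T$ is increasing and that $\mathrm{Re}\,T(p^2)\ge T(\mathrm{Re}\,p^2)$. Thus $\mathrm{Re}\,T_1\ge T(k^2-1)$, and it suffices to prove

$$
\frac12\int_0^1\frac{d\alpha}{1+y(w-2)}\ge\frac{\ln w}w .
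$$

For $w\le2$ the left side is at least $1/2>1/e$. For $w=2\cosh\phi$ it equals $\phi/(2\sinh\phi)$, and the inequality follows from

$$
\phi\coth\phi-\phi=\frac{2\phi}{e^{2\phi}-1}\ge e^{-2\phi}\ge\ln(1+e^{-2\phi}).
$$

Eq. (6) now gives

$$
H_t\le\chi_0-\frac1{12\sqrt w}+\frac{t-c}2\,|g\rangle\langle g|. \tag{27}
$$

For $t\le c$ the last term is non-positive. There is then no pole, and eq. (1) continues to hold. For $c<t<4$ the last term has rank one, so by the min-max principle the spectrum above $\chi_0$ consists of at most one simple eigenvalue.

To see that this eigenvalue occurs, apply (3) to $g$:

$$
H_tg=\big[\mathrm{Re}\,T_1+\tfrac12(t-c)J\big]g,\qquad J=\|g\|^2=\frac{4\arcsin(\sqrt t/2)}{\sqrt{t(4-t)}} .
$$

Since $\mathrm{Re}\,T_1\ge0$, the eigenvalue exists as soon as $\frac12(t-c)J>\chi_0$. The left side increases with $t$. At $t=10/3$ it exceeds $2.82$ for every allowed $c$, whereas $\chi_0<2.78$.

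There is thus exactly one pole to the right of the cut for $10/3\le t<4$. Its trajectory satisfies

$$
\tfrac12(t-c)J(t)\le\frac{\alpha_P(t)-1}{\bar\alpha}\le\tfrac12(t-c)J(t)+4\ln2. \tag{28}
$$

The motion near threshold found in [5] therefore involves only one pole to the right of the cut. For $SU(3)$ it first appears between $t=\frac{10}9m^2$ and $t=\frac{10}3m^2$.

**The forward slope.** Finally, let the impact factors be non-negative at $t=0$, and analytic in $t$ and uniformly bounded near that point, as the Gaussian ones are. In a small complex disc about $t=0$,

$$
|\langle\bar u,(U_t-U_0)u\rangle|\le\tfrac1{10}E[u],
$$

where $E$ is the forward form. The estimate (14) then holds uniformly in the disc. So do (15), the bound on $n_\lambda$ in (16), and the resulting $O(|\lambda|^{-1/2})$ bound on the left side of (17).

It follows that $Y^{3/2}s^{-\omega_0}F(Y,t)$ is uniformly bounded in the disc at large $Y$. It converges for real $t$, so by Vitali's theorem its $t$-derivatives converge too. The slope of the diffraction peak therefore has the finite limit

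$$
\lim_{s\to\infty}\partial_t\ln\frac{d\sigma}{dt}\Big|_{t=0}=2\,\partial_t\ln\big[\beta_A(t)\beta_B(t)\big]\Big|_{t=0}.
$$

This proves the absence of shrinkage reported in [7].
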